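\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title{Quasimodular moonshine and elementary congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beneish attached a weight two quasimodular form to each element of the Mathieu group $M_{24}$, and deduced from Gannon's proof of Mathieu moonshine that these forms are the trace functions of a virtual graded module. We give a short proof which does not use Gannon's theorem and can be checked by hand. It compares the forms modulo the orders of centralizers, where the required congruences follow from the defining formulas and a few classical $q$-series identities.
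\end{abstract}

\maketitle

\section{Introduction}

Monstrous moonshine, conjectured by Conway and Norton \cite{CN} and proved by Borcherds \cite{Borcherds}, identifies certain modular functions with the graded traces of the monster group on a module. A counterpart for the Mathieu group $M_{24}$ emerged in 2010, when Eguchi, Ooguri, and Tachikawa \cite{EOT} recognized character degrees of $M_{24}$ in the mock modular form
\[ H_e(\tau)=2q^{-1/8}(-1+45q+231q^2+770q^3+\cdots),\qquad q=e^{2\pi i\tau}. \]
Candidates $H_g$ for the other trace functions were found in \cite{Cheng,EH,GHV1,GHV2}, and Gannon \cite{Gannon} proved that the corresponding module exists.

Beneish \cite{Beneish} moved this picture to integral weight. By applying holomorphic projection to the product of $\eta^3$ and the completion of $H_g$, she obtained quasimodular forms $Q_g$ of weight two, with $Q_e=-2E_2$. Their definition is recalled in Section \ref{forms}. Her main theorem is the following.

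\begin{theorem}[{\cite[Theorem 1]{Beneish}}]\label{main}
There is a virtual graded $M_{24}$-module $V=\bigoplus_{n\geq0}V_n$ with
\[ Q_g(\tau)=\sum_{n=0}^\infty \tr(g\mid V_n)\,q^n\qquad\text{for all } g\in M_{24}. \]
\end{theorem}

In \cite{Beneish} this is deduced from Gannon's result that the coefficients of the $H_g$ are virtual characters. The deduction is reversible, so the whole difficulty lies in that result. Gannon's proof of it is the only one we know of. The constructions in \cite{DMC,Beneish2} leave out several conjugacy classes, and the recent work of Pavlovic and Zwegers \cite{PZ} constructs the functions rather than the module.

Gannon works one prime $p$ at a time, grouping the elements of $M_{24}$ by the conjugacy class of their $p'$-part. This plan comes from Brauer's characterization of characters, and was used for the monster by Atkin, Fong, and Smith, following Thompson (see \cite{Smith}). For each such family of classes he determines the congruences that a virtual character must satisfy, and he verifies them using a refinement of Sturm's theorem. For instance, the congruence between the elements of orders $7$ and $21$ is checked on $\Gamma_0(63)$ as far as $q^{16}$.

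We keep this grouping, and simplify both of the steps that follow it. First, we work modulo the $p$-part of the order of the centralizer of $g$. No systems of congruences then have to be determined, because one rule covers almost everything: \emph{unless $p\leq 3$ and $g$ has $p$-power order, $Q_g$ is congruent to the form attached to the $p'$-part of $g$.} In the two excluded cases we write down a virtual character that matches the $n$th coefficient. Second, we prove these congruences for all coefficients at once, mostly from $(1-y)^p\equiv 1-y^p \pmod p$ and Jacobi's two- and four-square theorems.

Sturm's theorem is needed only to see that four of the $Q_g$ have integer coefficients, and only as far as $q^4$. From $M_{24}$ we need the cycle shapes, the centralizer orders, and seven values each of the characters of degrees $45$ and $231$.

Section \ref{forms} gives the formulas for the $Q_g$. Section \ref{criterion} proves a sufficient condition for a class function to be a virtual character. Section \ref{arithmetic} proves integrality and the rule stated above. Section \ref{module} treats the elements of $2$-power and $3$-power order and completes the proof. The cusp forms that occur are listed in the appendix.

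\section{The quasimodular $M_{24}$ forms}\label{forms}

We use the class names and group data of \cite{Atlas}. The data we need are also printed in \cite[Table 1]{CD} and \cite[Tables 1 and 2]{Gannon}. Recall that $|M_{24}|=2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$. Let $\chi(g)$ be the number of fixed points of $g$ on $24$ letters, and let $C(g)$ be the centralizer of $g$. Write $\eta_d:=\eta(d\tau)$ and
\[ L(\tau):=\sum_{n\geq1}\sigma(n)q^n,\qquad L_d:=L(d\tau),\qquad E_2:=1-24L, \]
where $\sigma(n)$ is the sum of the divisors of $n$. The function
\[ \Lambda_d:=\frac{d^2E_2(d\tau)-dE_2(\tau)}{24}\ \in\ \frac{d(d-1)}{24}+q\Z[\![q]\!] \]
is a modular form of weight two on $\Gamma_0(d)$.

The Mathieu moonshine functions are given by
\[ \eta^3H_g=\frac{\chi(g)}{24}\,(48F_2-2E_2)-T_g,\qquad
F_2:=\sum_{\substack{r>s>0\\ r-s\text{ odd}}}(-1)^r s\,q^{rs/2}, \]
with the weight two forms $T_g$ listed below (see \cite{DMZ} for $g=e$, and \cite[Appendix B]{DGO} or \cite[Table 1]{PZ} for the $T_g$). Beneish's forms are
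\begin{equation}\label{defQ}
Q_g:=\eta^3H_g-2\chi(g)F_2=-\frac{\chi(g)}{12}E_2-T_g .
\end{equation}

\begin{remark}
The sign $(-1)^r$ is missing from the definition of $F_2$ in the arXiv text of \cite{Beneish}. Dropping it changes $Q_g$ by $\chi(g)$ times a fixed series in $\Z[\![q]\!]$. Since $\chi$ is a character, the two readings of Theorem \ref{main} are equivalent.
\end{remark}

Suppose first that $g$ has a fixed point, and let $N$ be its order. Then
\[ T_g=\kappa_N\Big(\sum_{d\mid N}\mu(N/d)\Lambda_d-Nf_N\Big),\qquad
\kappa_N:=\frac{48}{\sum_{d\mid N}\mu(N/d)d^2}. \]
Here $f_N=0$ for $N\leq 8$, and otherwise $f_N\in\Z[\![q]\!]$ is the weight two cusp form on $\Gamma_0(N)$ given in Appendix \ref{cusp}. The classes in question are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccccccc}
[g]&1A&2A&3A&4B&5A&6A&7AB&8A&11A&14AB&15AB&23AB\\ \hline
\chi(g)&24&8&6&4&4&2&3&2&2&1&1&1\\
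\kappa_N&48&16&6&4&2&2&1&1&\frac25&\frac13&\frac14&\frac1{11}
\end{array}
\]
In each case $2\chi(g)=\kappa_N\varphi(N)=\kappa_N\sum_{d\mid N}\mu(N/d)d$. So the terms $dE_2(\tau)$ in the $\Lambda_d$ cancel the term $\chi(g)E_2/12$ in \eqref{defQ}, and we are left with
\begin{equation}\label{fixed}
Q_g=-2+\kappa_N(S_N+Nf_N),\qquad S_N:=\sum_{d\mid N}\mu(N/d)\,d^2L_d .
\end{equation}
Uniform expressions of this kind appear in \cite[Section 3]{Beneish} and \cite[Section 5]{PZ}.

If $g$ has no fixed point, then $Q_g=-T_g$ is given by the next table, in which $b(\tau):=\eta_1^3/\eta_3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
[g]&\text{cycle shape}&|C(g)|&Q_g\\ \hline
2B&2^{12}&7680&-2\,\eta_1^8/\eta_2^4\\
3B&3^8&504&-2\,\eta_1^6/\eta_3^2=-2b^2\\
4A&2^44^4&384&-2\,\eta_2^8/\eta_4^4\\
4C&4^6&96&-2\,\eta_1^4\eta_2^2/\eta_4^2\\
6B&6^4&24&-2\,\eta_1^2\eta_2^2\eta_3^2/\eta_6^2\\
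10A&2^210^2&20&-2\,\eta_1^3\eta_2\eta_5/\eta_{10}\\
12A&2\cdot4\cdot6\cdot12&12&-2\,\eta_1^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)\\
12B&12^2&12&-2\,\eta_1^4\eta_4\eta_6/(\eta_2\eta_{12})\\
21AB&3\cdot21&21&\big(b(\tau)^2-7b(\tau)b(7\tau)\big)/3
\end{array}
\]
Each quotient $\prod\eta_d^{r_d}$ here has $\sum dr_d=0$. It therefore equals $\prod_d\prod_{n\geq1}(1-q^{dn})^{r_d}$, and lies in $1+q\Z[\![q]\!]$. The only other centralizer orders we need are $24$, $14$, and $15$, for the classes $6A$, $14AB$, and $15AB$.

\section{A general criterion}\label{criterion}

Let $G$ be a finite group and $p$ a prime. Each $g\in G$ is uniquely a commuting product of a $p$-element (an element of $p$-power order, possibly $e$) and an element $g_{p'}$ of order prime to $p$. Let $c_p(g)$ be the largest power of $p$ dividing $|C(g)|$.

The following lemma is a variant of standard facts. The functions $\delta_x$ in its proof come from the Brauer--Tate proof of Brauer's induction theorem (\cite{BT}; see also \cite[Chapter 10]{Serre}).

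\begin{Lemma}\label{crit}
Let $a\colon G\to\Z$ be a class function such that $a(g^k)=a(g)$ whenever $k$ is prime to $|G|$. Suppose that the following hold for every prime $p$ dividing $|G|$.
\begin{enumerate}
\item[(i)] If $g_{p'}\neq e$, then $a(g)\equiv a(g_{p'})\pmod{c_p(g)}$.
\item[(ii)] There is a virtual character $\psi_p$ of $G$ such that $a(g)-\psi_p(g)\in c_p(g)\Z$ for all $p$-elements $g$.
\end{enumerate}
Then $a$ is a virtual character.
\end{Lemma}

\begin{proof}
Let $\xi$ be an irreducible character. The inner product $\langle a,\xi\rangle$ is Galois invariant, because $a(g^k)=a(g)$. It is therefore rational, with denominator dividing $|G|$. We fix a prime $p$ dividing $|G|$ and show that $p$ does not divide this denominator. Let $p^s$ be the $p$-part of $|G|$, and let $R$ be the ring of linear combinations of characters of $G$ with algebraic integer coefficients.

Let $x$ have order prime to $p$, and let $P$ be a Sylow $p$-subgroup of $C(x)$. On $\langle x\rangle\times P$ consider the function $\sum_\lambda\overline{\lambda(x)}\lambda$, where $\lambda$ runs over the linear characters trivial on $P$. It equals $|\langle x\rangle|$ on $xP$ and vanishes elsewhere. Inducing it to $G$ gives the function $\delta_x\in R$ with
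\[ \delta_x(g)=\#\{tP\in G/P:\ t^{-1}gt\in xP\}. \]
This is zero unless $g_{p'}$ is conjugate to $x$. If $g_{p'}=x$, it counts the fixed points of the $p$-element $x^{-1}g$ on $C(x)/P$, so that $\delta_x(g)\equiv[C(x):P]\not\equiv0\pmod p$. By Euler's theorem, $\varepsilon_x:=\delta_x^{\varphi(p^s)}\in R$ is congruent to $1$ modulo $p^s$ where $g_{p'}$ is conjugate to $x$, and is zero elsewhere.

Let $x$ run over representatives of the classes of order prime to $p$, and put
\[ h:=\psi_p\,\varepsilon_e+\sum_{x\neq e}a(x)\,\varepsilon_x\ \in R. \]
By (i) and (ii), $a(g)-h(g)\in c_p(g)\Z$ for every $g\in G$. Summing over conjugacy classes, we have
\[ \langle a,\xi\rangle=\langle h,\xi\rangle+\sum_{[g]}\frac{a(g)-h(g)}{|C(g)|}\,\overline{\xi(g)} . \]
Here $\langle h,\xi\rangle$ and the $\overline{\xi(g)}$ are algebraic integers, and the fractions have denominators prime to $p$. So the denominator of $\langle a,\xi\rangle$ is prime to $p$.
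\end{proof}

\section{Arithmetic of the forms $Q_g$}\label{arithmetic}

Congruences between $q$-series are meant coefficient by coefficient. We begin with the series $b$. We have
\[ \frac{(1-y)^3}{1-y^3}=1-3\,\frac{y-y^2}{1-y^3}\equiv1-3\sum_{k\geq1}ky^k\pmod 9, \]
and taking the product over $y=q,q^2,q^3,\dots$ gives
\begin{equation}\label{b}
b\equiv1-3L\pmod9 .
\end{equation}
Hence $u:=(b(\tau)-b(7\tau))/3$ lies in $\Z[\![q]\!]$, and
\begin{equation}\label{21}
Q_{21AB}=-2b^2+7bu,\qquad u\equiv L_7-L\pmod 3.
\end{equation}

\begin{Proposition}\label{integral}
Every $Q_g$ has integer coefficients.
\end{Proposition}

\begin{proof}
By Section \ref{forms} and \eqref{21}, only the orders $N=11,14,15,23$ remain. By \eqref{fixed} the denominators of $Q_g$ are then bounded powers of $p=5,3,2,11$, respectively. Substituting the expansions of Appendix \ref{cusp} into \eqref{fixed} gives
\begin{align*}
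Q_{11A}&=-2+4q-10q^2-6q^3+6q^4+\cdots,\\
Q_{14AB}&=-2+5q-5q^2-8q^3+3q^4+\cdots,\\
Q_{15AB}&=-2+4q-3q^2-5q^3-2q^4+\cdots,\\
Q_{23AB}&=-2+2q+6q^2-15q^3-9q^4+\cdots.
\end{align*}
In these four cases let $U$ be $T_g$, $T_g+\Lambda_2$, $T_g-\Lambda_3$, and $T_g$, respectively. Then $U$ is a modular form of weight two on $\Gamma_0(N)$. By \eqref{defQ}, the series $U+Q_g$ has integer coefficients apart from its constant term, which is $-\frac16$, $0$, $-\frac13$, and $-\frac1{12}$, respectively. Thus $U+Q_g$ is $p$-integral, and $U$ is $p$-integral as far as $q^4$.

Sturm's theorem \cite{Sturm} says that a weight two form on $\Gamma_0(N)$ with integer coefficients vanishes modulo $p$ if its coefficients of $q^n$ do so for all $n\leq[SL_2(\Z):\Gamma_0(N)]/6$. For our four levels this bound is at most $4$. Let $D$ be the least common denominator of the coefficients of $U$. If $p$ divided $D$, Sturm's theorem would give $DU\equiv0\pmod p$, contradicting the minimality of $D$. So $U$ is $p$-integral, and hence so is $Q_g$.
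\end{proof}

For the next proposition we use two classical identities, the first due to Ramanujan (see \cite{Bailey}) and the second to Carlitz \cite{Carlitz}:
\[ \frac{\eta_1^5}{\eta_5}=1-5\sum_{d\geq1}\Big(\frac d5\Big)\frac{d\,q^d}{1-q^d},\qquad
\frac{\eta_1^9}{\eta_3^3}=1-9\sum_{d\geq1}\Big(\frac d3\Big)\frac{d^2q^d}{1-q^d}. \]
Since $\sum_{\ell\nmid d}dq^d/(1-q^d)=L-\ell L_\ell$, they imply
\begin{equation}\label{RC}
\eta_1^5/\eta_5\equiv1+L+L_5,\qquad \eta_1^9/\eta_3^3\equiv1+L+L_3\pmod2 .
\end{equation}

\begin{Proposition}\label{mixed}
Let $p$ be a prime, let $g\in M_{24}$, and put $x=g_{p'}$. If $x\neq e$ or $p\geq5$, then
\[ Q_g\equiv Q_x\pmod{c_p(g)}. \]
\end{Proposition}

\begin{proof}
We may assume that $p$ divides the order $N$ of $g$. The orders of $M_{24}$ and of the centralizers in Section \ref{forms} show that $c_p(g)=p$, except that $c_2(g)=8$ on $6A$ and $6B$, and $c_2(g)=4$ on $10A$, $12A$, and $12B$. The cycle shape of $x$ is read off from that of $g$.

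\smallskip
\emph{Case 1: $g$ has a fixed point.} Here $N=pM$ with $p\nmid M$ and $M\leq7$, and $x$ is an element of order $M$ with a fixed point. The definitions give $f_M=0$, $\kappa_M=(p^2-1)\kappa_N$, and $S_N(\tau)=p^2S_M(p\tau)-S_M(\tau)$. So by \eqref{fixed},
\[ Q_g-Q_x=\kappa_N\big(p^2S_M(p\tau)-p^2S_M(\tau)+Nf_N\big). \]
This is divisible by $p$, as the denominator of $\kappa_N$ is prime to $N$. For $N=6$ and $p=2$ it is divisible by $8$, as $\kappa_6=2$ and $f_6=0$.

\smallskip
\emph{Case 2: $g$ has order $21$.} By \eqref{b} and \eqref{21},
\[ Q_g\equiv-2b^2=Q_{3B}\pmod 7,\qquad Q_g\equiv-2+49L_7-L=Q_{7AB}\pmod3 . \]

\smallskip
\emph{Case 3: $g$ lies in $6B$, $10A$, $12A$, or $12B$.} Now $-Q_g/2$ is an eta quotient. Because $1-y^p\equiv(1-y)^p \pmod p$, its reduction modulo $p$ does not change when we replace $\eta_{pd}$ by $\eta_d^p$. Doing this as often as possible gives the following.
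\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
[g]&p&[x]&-Q_g/2 \bmod p&p&[x]&-Q_g/2\bmod p\\ \hline
6B&3&2B&\eta_1^8/\eta_2^4&2&3B&\eta_1^6/\eta_3^2\\
10A&5&2B&\eta_1^8/\eta_2^4&2&5A&\eta_1^5/\eta_5\\
12A&3&4A&\eta_2^8/\eta_4^4&2&3A&\eta_1^9/\eta_3^3\\
12B&3&4C&\eta_1^4\eta_2^2/\eta_4^2&2&3B&\eta_1^6/\eta_3^2
\end{array}
\]
Six of these eight quotients are exactly $-Q_x/2$. The other two are congruent to $-Q_x/2$ modulo $2$ by \eqref{RC}, since
\[ -Q_{5A}/2=1+L-25L_5,\qquad -Q_{3A}/2=1+3L-27L_3 . \]
So $Q_g\equiv Q_x$ modulo $p$ when $p$ is odd, and modulo $4$ when $p=2$.

For $6B$ and $p=2$ we need the modulus $8$. The same replacement gives $\eta_1\eta_2\eta_3/\eta_6\equiv b\pmod2$. The squares of these two series are therefore congruent modulo $4$, which says that $Q_{6B}\equiv Q_{3B}\pmod 8$.
\end{proof}

\section{Existence of the module}\label{module}

Write $Q_g=-2+\sum_{n\geq1}a_n(g)q^n$. It remains to match $a_n$ with a virtual character on the $3$-elements, and with another on the $2$-elements.

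\begin{Proposition}\label{three}
For $n\geq1$ and every $3$-element $g$,
\[ a_n(g)\equiv3\sigma(n)\big(1+\chi(g)\big)\pmod{c_3(g)}. \]
\end{Proposition}

\begin{proof}
On $1A$, $3A$, $3B$ the values of $3(1+\chi)$ are $75$, $21$, $3$, and $c_3(g)$ divides $27$, $27$, $9$, respectively. By \eqref{fixed} and \eqref{b},
\[ Q_{1A}=-2+48L,\qquad Q_{3A}=-2-6L+54L_3,\qquad Q_{3B}=-2b^2\equiv-2+12L\pmod9 . \]
The claim follows, since $48\equiv75$ and $-6\equiv21$ modulo $27$, and $12\equiv3$ modulo $9$.
\end{proof}

Let $\chi_{45}$ and $\chi_{231}$ be irreducible characters of $M_{24}$ of degrees $45$ and $231$. Define the virtual characters
\[ \alpha_0:=2\chi_{45}-2\chi+6,\qquad \alpha_1:=2\chi_{231}-6\chi_{45}-2\chi,\qquad
\alpha_v:=2^{v+2}\chi-48\quad(v\geq2). \]
On the $2$-elements we have the following values.
\[
\begin{array}{c|rrrrrrr}
&1A&2A&4B&8A&2B&4A&4C\\ \hline
\chi&24&8&4&2&0&0&0\\
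\chi_{45}&45&-3&1&-1&5&-3&1\\
\chi_{231}&231&7&-1&-1&-9&-1&3\\ \hline
\alpha_0&48&-16&0&0&16&0&8\\
\alpha_1&144&16&-16&0&-48&16&0
\end{array}
\]

\begin{Proposition}\label{two}
Let $n=2^vm$ with $m$ odd. For every $2$-element $g$,
\[ a_n(g)\equiv\sigma(m)\,\alpha_v(g)\pmod{c_2(g)}. \]
Outside the class $4C$ the two sides are equal.
\end{Proposition}

\begin{proof}
By \eqref{fixed}, $Q_{1A}=-2+48L$ and $Q_{2A}=-2+16(4L_2-L)$. Since $\sigma(n)=(2^{v+1}-1)\sigma(m)$, we get
\[ a_n(1A)=(96\cdot2^v-48)\,\sigma(m),\qquad a_n(2A)=(32\cdot2^v-48)\,\sigma(m) \]
for all $v\geq0$, as claimed. Also by \eqref{fixed}, $Q_{4B}(\tau)=Q_{2A}(2\tau)$ and $Q_{8A}(\tau)=Q_{2A}(4\tau)$. So $a_n(4B)=(16\cdot 2^v-48)\sigma(m)$ for $v\geq1$ and $a_n(8A)=(8\cdot2^v-48)\sigma(m)$ for $v\geq2$, and both vanish for smaller $v$. This settles the four classes with fixed points.

For the others we use Gauss's identity $\eta_1^2/\eta_2=\theta(\tau):=\sum_{k\in\Z}(-1)^kq^{k^2}$, which gives
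\[ Q_{2B}=-2\theta(\tau)^4,\qquad Q_{4A}=-2\theta(2\tau)^4,\qquad Q_{4C}=-2\theta(\tau)^2\theta(2\tau)^2 . \]
By Jacobi's four-square theorem \cite{HW}, the coefficient of $q^n$ in $\theta^4$ is $-8\sigma(m)$ if $v=0$, and $24\sigma(m)$ if $v\geq1$. According as $v=0$, $v=1$, or $v\geq2$, the ratio $a_n(g)/\sigma(m)$ is therefore $16,-48,-48$ on $2B$, and $0,16,-48$ on $4A$. These are the values of $\alpha_v$.

By Jacobi's two-square theorem \cite{HW}, $\theta^2=1+4w$, where the coefficient of $q^n$ in $w$ is
\[ (-1)^n\sum_{d\mid m}(-1)^{(d-1)/2}\equiv(-1)^n\sigma(m)\pmod4 . \]
On $4C$ we have $c_2(g)=32$, and $Q_{4C}\equiv-2-8w(\tau)-8w(2\tau)\pmod{32}$. According as $v=0$, $v=1$, or $v\geq2$, it follows that $a_n(4C)$ is congruent to $8\sigma(m)$, $0$, or $-16\sigma(m)$. As $-16\equiv-48\pmod{32}$, this completes the proof.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{Theorem}
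Each $a_n$ is a virtual character of $M_{24}$. Hence there is a virtual graded $M_{24}$-module $V=\bigoplus_{n\geq0}V_n$ whose trace functions are the $Q_g$.
\end{Theorem}

\begin{proof}
Let $n=2^vm$ with $m$ odd. The function $a_n$ takes integer values by Proposition \ref{integral}. It depends only on the cycle shape, so $a_n(g^k)=a_n(g)$ for $k$ prime to $|M_{24}|$. Condition (i) of Lemma \ref{crit} holds by Proposition \ref{mixed}. Condition (ii) holds with
\[ \psi_2=\sigma(m)\,\alpha_v,\qquad \psi_3=3\sigma(n)(1+\chi),\qquad \psi_p=a_n(e)\quad(p\geq5), \]
by Propositions \ref{two}, \ref{three}, and \ref{mixed}, respectively. So $a_n$ is the character of a virtual module $V_n$. For $V_0$ we take $-2$ times the trivial module.
\end{proof}

\begin{remark}
We have $H_g=(Q_g+2\chi(g)F_2)/\eta^3$, and $q^{-1/8}\eta^3$ is a unit of $\Z[\![q]\!]$. So the argument also reproves Gannon's result that the coefficients of the $H_g$ are virtual characters. Gannon shows in addition that, apart from the polar term, they are true characters. That positivity statement is not part of Theorem \ref{main}, and we do not reprove it.
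\end{remark}

\appendix
\section{Cusp forms}\label{cusp}

The cusp forms in Section \ref{forms} are
\begin{gather*}
f_{11}=\eta_1^2\eta_{11}^2,\qquad f_{14}=\eta_1\eta_2\eta_7\eta_{14},\qquad f_{15}=\eta_1\eta_3\eta_5\eta_{15},\\
f_{23}=\frac{\eta_1^3\eta_{23}^3}{\eta_2\eta_{46}}+6\eta_1^2\eta_{23}^2+4\eta_1\eta_2\eta_{23}\eta_{46}+4\eta_2^2\eta_{46}^2 .
\end{gather*}
In the notation of \cite{Beneish} they are $G_{11}/2$, $G_{14}$, $G_{15}$, and $G_{23}$. Proposition \ref{integral} uses the following expansions, given modulo $q^5$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
N&f_N&S_N\\ \hline
11&q-2q^2-q^3+2q^4&-q-3q^2-4q^3-7q^4\\
14&q-q^2-2q^3+q^4&\phantom{-}q-q^2+4q^3-5q^4\\
15&q-q^2-q^3-q^4&\phantom{-}q+3q^2-5q^3+7q^4\\
23&q+3q^2-7q^3-4q^4&-q-3q^2-4q^3-7q^4
\end{array}
\]

\end{document}
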